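\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\e}{\operatorname{\mathbb{E}}}
\newcommand{\norm}[1]{\lVert#1\rVert_1}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ud}{\mathop{}\!\mathrm{d}}

\title{Crossing hyperplanes and alternating Tverberg partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Color the points of an order-type homogeneous sequence in $\RR^d$, such as points along the moment curve, periodically with $r$ colors.
The known bounds on the number of points that force the convex hulls of the color classes to intersect are quadratic in $d$ or in $r$.
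We show that $(3d+1)(r-1)+1$ points suffice.
This is within a factor of three of optimal for all $d$ and $r$, and it answers a question of Rold\'an-Pensado.
The result follows from a Helly-type theorem that does not involve the dimension: if each of $m$ polygonal paths meets all members of a family of convex sets with no common point, then some hyperplane crosses at least $m/3$ of their edges.
The constant $1/3$ is optimal.
We then replace the paths by convex sets and show that some hyperplane crosses at least $m/7$ of them, where the previous bound was $m/d$.
\end{abstract}

\section{Introduction}

A partition of a finite set in $\RR^d$ is a \emph{Tverberg partition} if the convex hulls of its parts have a common point.
It has \emph{tolerance $t$} if this remains true after the removal of any $t$ or fewer points.
By Tverberg's theorem \cite{Tverberg}, any $(d+1)(r-1)+1$ points have a Tverberg partition into $r$ parts, but the theorem does not say which partition to take.
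For points ordered along a curve there is a natural candidate.
The \emph{alternating partition} of $x_1,\dotsc,x_n$ into $r$ parts puts $x_i$ in part $j\in\{1,\dotsc,r\}$ when $i\equiv j \pmod r$.
This partition is well understood when one of $d$ and $r$ is small.
Here we allow both to be large.

A sequence $x_1,\dotsc,x_n$ in $\RR^d$ is \emph{order-type homogeneous} if all of its subsequences of length $d+1$ have the same nonzero orientation.
The basic example is an increasing sequence on the \emph{moment curve} $u\mapsto(u,u^2,\dotsc,u^d)$.
For $d\geq1$, $r\geq2$ and $t\geq0$, let $c_t(d,r)$ be the least $n$ such that, for every order-type homogeneous sequence of $n$ points in $\RR^d$, the alternating partition into $r$ parts is a Tverberg partition with tolerance $t$.
Longer sequences then have the same property.

A hyperplane \emph{crosses} a set if the set has points strictly on both sides of it.
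Two families of sets $\mathcal A$ and $\mathcal B$ are \emph{cross-intersecting} if every member of $\mathcal A$ meets every member of $\mathcal B$.
We bound $c_t(d,r)$ through a general statement about hyperplanes that cross members of such families.

\subsection{Previous work and our contributions}

\paragraph{Alternating partitions.}
Perles and Sigron \cite{PS} studied alternating partitions on the moment curve and showed that $(d+1)(r-1)+1$ points suffice if their parameters are far enough apart.
In general more points are needed.
Garc\'ia-Col\'in, Raggi and Rold\'an-Pensado \cite{GRR} proved
\[
c_0(d,r)\leq (d+1)\bigl(\lfloor d/2\rfloor+1\bigr)(r-1)+1
\]
on the way to their tolerant Tverberg theorem, and they posed the problem of determining $c_0(d,r)$ \cite[Problem 3.3]{GRR}.
Recently, Rold\'an-Pensado \cite{RP} found the exact value of $c_t(d,r)$ for $r\leq3$ and for $d\leq4$, and proved
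\[
c_t(d,r)\leq rt+\bigl(\lfloor rd/2\rfloor+1\bigr)(r-1)+1 .
\]
The best general upper bound on $c_0(d,r)$ is of order $dr\min\{d,r\}$ \cite[Corollary 1]{RP}.
The best lower bound is $(1+o(1))dr$ as $d,r\to\infty$ \cite[Theorem 4]{RP}.
This led to the following question.

\begin{question}[{\cite[Question 3]{RP}}]\label{q:RP}
Is $c_0(d,r)\leq Cdr$ for an absolute constant $C$?
\end{question}

Theorem \ref{thm:alternating} gives a positive answer with $C=3$.
It also raises the lower bound to $(5/4-o(1))dr$, and it shows that $c_t(d,r)=rt+\Theta(dr)$ uniformly in all three parameters.
We do not determine the best constant between $5/4$ and $3$.

\paragraph{Sets that meet every arc of a curve.}
In their construction of weak $\varepsilon$-nets, Matou\v{s}ek and Wagner \cite{MW} showed that if the moment curve is cut into about $d^2/2$ arcs, then one point lies in the convex hull of every set that meets all the arcs; see also \cite{AKNSS}.
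By Corollary \ref{cor:curve}, $3d+1$ arcs are enough.

\paragraph{Cross-intersecting families.}
Mart\'inez-Sandoval, Rold\'an-Pensado and Rubin \cite{MRR} proved that if $\mathcal A$ and $\mathcal B$ are finite cross-intersecting families of convex sets in $\RR^d$, then either $\mathcal A$ has a common point or there are $d$ hyperplanes whose union meets every member of $\mathcal B$.
In the second case one hyperplane meets a fraction $1/d$ of $\mathcal B$.
Theorem \ref{thm:convex} replaces this fraction by $1/7$ in every dimension.
For segments, Theorem \ref{thm:paths} gives the fraction $1/3$, and Theorem \ref{thm:sharp} shows that no larger fraction can be crossed in general.
For arbitrary convex sets we do not know the best constant between $1/7$ and $1/3$.

\paragraph{Cauchy random hyperplanes.}
As in \cite{GRR,RP}, we certify that convex sets have no common point by a list of affine functions, and we count sign changes along a polygonal path.
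The general bound of \cite{RP} counts the sign changes of each function separately, and its computer-assisted results in low dimension also use sums over subsets.
We use a single linear combination with i.i.d.\ Cauchy coefficients.
Such combinations are a standard way to measure $\ell_1$ distances \cite{Indyk}, and their signs were studied by Li, Samorodnitsky and Hopcroft \cite{LSH}.
The property that matters for us is that merging coordinates of equal sign cannot increase the probability of a sign change (Lemma \ref{lem:merge}).
It reduces a problem about $r$ functions to a problem about three.

\subsection{Outline of the paper}
Section \ref{sec:prelim} contains a separation statement and the facts about Cauchy variables that we need.
Section \ref{sec:paths} treats paths and deduces the bounds on $c_t(d,r)$.
Section \ref{sec:convex} treats convex sets and ends with the construction showing that $1/3$ cannot be improved.

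\section{Preliminaries}\label{sec:prelim}

Throughout, $\xi$ is a vector of the appropriate length with i.i.d.\ standard Cauchy entries, so each entry has density $1/(\pi(1+x^2))$.
For every vector $v$ we have $\e\cos(\xi\cdot v)=e^{-\norm{v}}$, and $\xi\cdot v$ is distributed as $\norm{v}\,\xi_1$.
In particular, $\xi\cdot v\neq0$ a.s.\ if $v\neq0$.
For nonzero vectors $u,v$ of the same length, let
\[
\rho(u,v)=\pr\bigl((\xi\cdot u)(\xi\cdot v)<0\bigr).
\]
This function satisfies the triangle inequality and is unchanged when an argument is multiplied by a positive number.

We call a set $C\subseteq\RR^n$ \emph{admissible} if every point of $C$ is nonzero and has coordinate sum zero, and every coordinate is nonnegative at some point of $C$.
The next proposition is the usual separation argument (compare \cite[Section 4]{RP}), with one constant coordinate added.

\begin{proposition}\label{prop:separation}
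Let $\mathcal A$ be a family of convex sets in $\RR^d$ with no common point.
Let $\mathcal B$ be a finite nonempty family of subsets of $\RR^d$ such that $\mathcal A$ and $\mathcal B$ are cross-intersecting.
Then there is an affine map $F\colon\RR^d\to\RR^n$, for some $n$, such that $F(B)$ is admissible for every $B\in\mathcal B$.
\end{proposition}
\begin{proof}
For each $A\in\mathcal A$, choose a point of $A\cap B$ for every $B\in\mathcal B$ and replace $A$ by the convex hull of these points.
The new sets are compact, so finitely many of them, say $A_1,\dotsc,A_r$, already have no common point.
Strictly separating $A_1\times\dots\times A_r$ from the diagonal of $(\RR^d)^r$ gives linear functions $g_1,\dotsc,g_r$ with $\sum_j g_j=0$ and $c:=\sum_j\min_{A_j}g_j>0$.
The affine functions $f_j=(g_j-\min_{A_j}g_j)/c$ satisfy
\begin{equation}\label{eq:separation}
f_j\geq0\text{ on }A_j,\qquad f_1+\dots+f_r=-1.
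\end{equation}
Take $F=(1,f_1,\dotsc,f_r)$.
\end{proof}

The following formula is an instance of Fourier inversion.

\begin{proposition}\label{prop:formula}
For nonzero $u,v\in\RR^n$,
\[
1-2\rho(u,v)=\frac{2}{\pi^2}\int_0^\infty\ln\frac{\norm{u+tv}}{\norm{u-tv}}\,\frac{\ud t}{t}.
\]
\end{proposition}
\begin{proof}
Let $X=\xi\cdot u$ and $Y=\xi\cdot v$, so that the left-hand side is $\e(\sgn X\sgn Y)$.
For $\varepsilon>0$ put
\[
h_\varepsilon(x)=\frac2\pi\arctan\frac{x}{\varepsilon}=\frac2\pi\int_0^\infty e^{-\varepsilon s}\,\frac{\sin sx}{s}\ud s .
\]
We have
\[
\e(\sin sX\,\sin s'Y)=\tfrac12\bigl(e^{-\norm{su-s'v}}-e^{-\norm{su+s'v}}\bigr).
\]
Fubini's theorem applies to $\e\bigl(h_\varepsilon(X)h_\varepsilon(Y)\bigr)$, because $\int_0^\infty e^{-\varepsilon s}\abs{\sin sx}s^{-1}\ud s\leq C_\varepsilon+\ln(1+\abs{x})$ and because $\ln(1+\abs{X})$ and $\ln(1+\abs{Y})$ have finite second moments.
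Substituting $s'=ts$ and using $\int_0^\infty(e^{-as}-e^{-bs})s^{-1}\ud s=\ln(b/a)$ gives
\[
\e\bigl(h_\varepsilon(X)h_\varepsilon(Y)\bigr)=\frac{2}{\pi^2}\int_0^\infty\ln\frac{\norm{u+tv}+\varepsilon(1+t)}{\norm{u-tv}+\varepsilon(1+t)}\,\frac{\ud t}{t}.
\]
The absolute value of the logarithm is largest at $\varepsilon=0$.
There it is $O(t)$ as $t\to0$, it is $O(1/t)$ as $t\to\infty$, and it has at most one singularity, which is logarithmic.
Let $\varepsilon\to0$ and use dominated convergence on both sides.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $u,v\in\RR^n$ be nonzero.
Partition the coordinates into classes, possibly empty, so that within each class the entries of $u$ and $v$ are all nonnegative or all nonpositive.
Let $\bar u$ and $\bar v$ be the vectors of class sums.
Then $\rho(u,v)\geq\rho(\bar u,\bar v)$.
\end{lemma}
\begin{proof}
There is no cancellation inside a class, so $\bar u,\bar v\neq0$ and $\norm{\bar u+t\bar v}=\norm{u+tv}$ for $t>0$.
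The triangle inequality gives $\norm{\bar u-t\bar v}\leq\norm{u-tv}$.
Now apply Proposition \ref{prop:formula}.
\end{proof}

A random variable is \emph{symmetric unimodal} if it has an even density that is nonincreasing on $[0,\infty)$.
We say that $X$ is \emph{more peaked} than $Y$ if $\pr(\abs{X}\leq x)\geq\pr(\abs{Y}\leq x)$ for all $x\geq0$.

\begin{proposition}[Birnbaum \cite{Birnbaum}]\label{prop:peaked}
Let $X_1,\dotsc,X_n,Y_1,\dotsc,Y_n$ be independent and symmetric unimodal, with $X_i$ more peaked than $Y_i$ for each $i$.
Then $\sum_iX_i$ is more peaked than $\sum_iY_i$.
\end{proposition}

\section{Paths and alternating partitions}\label{sec:paths}

We first prove the general theorem about polygonal paths.
The upper bound on $c_t(d,r)$ will follow by applying it to consecutive pieces of one path.
Edges are always counted with multiplicity.

\begin{theorem}\label{thm:paths}
Let $\mathcal A$ be a family of convex sets in $\RR^d$ and let $B_1,\dotsc,B_m$ be polygonal paths, each of which meets every member of $\mathcal A$.
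Then either $\mathcal A$ has a common point, or some hyperplane crosses at least $m/3$ edges of $B_1,\dotsc,B_m$ in total.
\end{theorem}
\begin{proof}
Assume that $\mathcal A$ has no common point and let $F$ be given by Proposition \ref{prop:separation}.
Consider the random affine function $x\mapsto\xi\cdot F(x)$.
It takes opposite signs at the ends of an edge $[x,y]$ with probability $\rho(F(x),F(y))$.
Therefore it is enough to prove that every admissible polygonal path with vertices $v_0,\dotsc,v_p$ satisfies
\begin{equation}\label{eq:length}
\sum_{i=1}^p\rho(v_{i-1},v_i)\geq\frac13 .
\end{equation}

A linear function changes sign at most once on a segment, so subdividing an edge does not change the sum in \eqref{eq:length}.
We may therefore assume that on each edge, each coordinate is either nonnegative throughout or nonpositive throughout.

Let $O_i$ be the set of coordinates that are negative at all of $v_0,\dotsc,v_i$.
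Define $w_i\in\RR^3$ as follows.
Its first entry is the sum of the positive entries of $v_i$, its second entry is the sum of the entries of $v_i$ in $O_i$, and its third entry is the sum of the negative entries of $v_i$ outside $O_i$.
Each $w_i$ is nonzero and has coordinate sum zero.
The set $O_0$ contains all negative coordinates of $v_0$, so $w_0$ is a positive multiple of $(1,-1,0)$.
By admissibility $O_p=\emptyset$, so $w_p$ is a positive multiple of $(1,0,-1)$.

Fix $i\geq1$ and split the coordinates into three classes: those that are nonnegative on the whole edge $[v_{i-1},v_i]$, those in $O_{i-1}$, and the rest.
The coordinates in the second and third classes are nonpositive on the whole edge.
The class sums of $v_{i-1}$ are the entries of $w_{i-1}$.
A coordinate in $O_{i-1}\setminus O_i$ vanishes at $v_i$, so the class sums of $v_i$ are the entries of $w_i$.
Lemma \ref{lem:merge} gives $\rho(v_{i-1},v_i)\geq\rho(w_{i-1},w_i)$.
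Summing over $i$ and using the triangle inequality,
\[
\sum_{i=1}^p\rho(v_{i-1},v_i)\geq\rho(w_0,w_p)=\pr\bigl((\xi_1-\xi_2)(\xi_1-\xi_3)<0\bigr).
\]
The last event says that $\xi_1$ is the median of three i.i.d.\ continuous random variables, so it has probability $1/3$.
\end{proof}

\begin{corollary}\label{cor:curve}
Let $\gamma$ be a curve in $\RR^d$ along which no affine function changes sign more than $k$ times, and cut $\gamma$ into $3k+1$ consecutive closed arcs.
Then some point lies in every convex set that meets all the arcs.
\end{corollary}
\begin{proof}
By compactness it suffices to show that any finitely many polytopes that meet all the arcs have a common point.
On each arc choose a point of each polytope, and join the chosen points on that arc in their order along $\gamma$.
This gives $3k+1$ polygonal paths, and every hyperplane crosses at most $k$ of their edges.
Apply Theorem \ref{thm:paths}.
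\end{proof}

We can now answer Question \ref{q:RP}.

\begin{theorem}\label{thm:alternating}
Let $d\geq1$, $r\geq2$ and $t\geq0$.
Put $b=\lfloor d/4\rfloor$ if $r\geq4$ and $b=0$ otherwise.
Then
\[
(d+1)(r-1)+br+1\leq c_t(d,r)-rt\leq(3d+1)(r-1)+1 .
\]
The lower bound holds already for sequences on the moment curve.
\end{theorem}
\begin{proof}
We prove the two inequalities separately.

\paragraph{Upper bound.}
Let $x_1,\dotsc,x_n$ be order-type homogeneous.
By Cramer's rule, the coefficients of the affine dependence among any $d+2$ of these points alternate strictly in sign.
Hence no affine function alternates strictly in sign on $d+2$ of the points, and every hyperplane crosses at most $d$ edges of the path $x_1x_2\dotsm x_n$.

Let $n=(3d+1)(r-1)+1$ and cut this path into $3d+1$ paths with $r-1$ edges each.
Each of them has $r$ consecutive vertices, so it meets every part of the alternating partition.
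Since $d<(3d+1)/3$, Theorem \ref{thm:paths} shows that the convex hulls of the parts have a common point.
This proves the bound for $t=0$.

The general case follows from the inequality $c_t(d,r)\leq c_0(d,r)+rt$ of \cite{GRR}, whose proof we recall.
Group $c_0(d,r)+rt$ points into consecutive blocks of $r$, the last possibly shorter, and discard every block that contains a removed point.
At least $c_0(d,r)$ points remain, and their partition is still alternating.

\paragraph{Lower bound.}
Call a \emph{certificate} of degree $e$ and length $n$ a choice of numbers $u_1<\dots<u_n$ and polynomials $P_1,\dotsc,P_r$ of degree at most $e$ with $\sum_jP_j=0$ and $P_j(u_i)>0$ whenever $i\equiv j\pmod r$.
The constants $P_1=\dots=P_{r-1}=1$ and $P_r=1-r$ give a certificate of degree $0$ and length $r-1$.
For $r\geq4$ there are $5r-4$ points on the moment curve in $\RR^3$ whose alternating partition into $r$ parts is not a Tverberg partition \cite[Theorem 3 and Corollary 3]{RP}; the case $r=4$ is from \cite{GRR}.
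Adding $1/r$ to the functions in \eqref{eq:separation} turns this example into a certificate of degree $3$ and length $5r-4$.

We glue together $b$ certificates of degree $3$, then $d-4b$ certificates of degree $0$, and then one more piece of degree $0$.
The last piece uses the constants above but has length $rt+r-1$, so it violates the positivity condition at exactly $t$ parameters.
Number the pieces $1,\dotsc,q$ and let $e_k$ be the degree of piece $k$.
Then $\sum_k(e_k+1)=d+1$, and the total length is
\[
b(5r-4)+(d-4b)(r-1)+rt+r-1=(d+1)(r-1)+br+rt .
\]
Shift the indices of the polynomials $P_{k,1},\dotsc,P_{k,r}$ of piece $k$ cyclically, so that they match the alternating partition of the concatenated sequence.

For small $\varepsilon>0$, replace each parameter $u$ of piece $k$ by $k+\varepsilon u$.
By Hermite interpolation there is a unique polynomial $Q_j$ of degree at most $d$ whose Taylor polynomial of degree $e_k$ at $k$ is $z\mapsto\varepsilon^{e_k}P_{k,j}((z-k)/\varepsilon)$, for every $k$.
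Uniqueness gives $\sum_jQ_j=0$.
The interpolation data stay bounded as $\varepsilon\to0$, hence so do the coefficients of $Q_j$, and
\[
Q_j(k+\varepsilon u)=\varepsilon^{e_k}\bigl(P_{k,j}(u)+O(\varepsilon)\bigr).
\]
Take the points of the moment curve in $\RR^d$ with these parameters and remove the $t$ exceptional ones.
The $Q_j$ define affine functions on $\RR^d$ with sum zero.
For small $\varepsilon$ the $j$th function is positive on what remains of part $j$, so the convex hulls have no common point.
\end{proof}

\section{Convex sets}\label{sec:convex}

A convex set that meets every member of $\mathcal A$ contains a path that does the same.
Theorem \ref{thm:paths} does not settle this case, however, because the crossings it provides could be concentrated on a few of the paths.
We use the same random hyperplane with a different estimate.

\begin{theorem}\label{thm:convex}
Let $\mathcal A$ and $\mathcal B$ be cross-intersecting families of convex sets in $\RR^d$, with $\mathcal B$ finite.
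Then either $\mathcal A$ has a common point, or some hyperplane crosses at least $\abs{\mathcal B}/7$ members of $\mathcal B$.
\end{theorem}

The estimate rests on the fact that, with constant probability, one term of a sum of independent Cauchy variables decides the sign of the sum.

\begin{lemma}\label{lem:convex}
Let $C\subseteq\RR^n$ be convex and admissible.
Then the hyperplane $\xi^\perp$ crosses $C$ with probability at least
\[
\frac{1+2\ln\pi}{2(1+\pi^2)}>\frac17 .
\]
\end{lemma}
\begin{proof}
Fix $v\in C$ and scale $C$ so that $\norm{v}=2$.
Let $N$ be the set of negative coordinates of $v$, so that $\sum_{j\in N}\abs{v_j}=1$.
By admissibility and convexity, for each $j\in N$ there is a point $v^{(j)}\in C$ whose $j$th coordinate is zero.
For $j\in N$ define the events
\begin{align*}
D_j&=\bigl\{\abs{v_j\xi_j}>\abs{v_i\xi_i}\text{ for all }i\in N\setminus\{j\}\bigr\},\\
E_j&=D_j\cap\Bigl\{\abs{v_j\xi_j}>\Bigl|\sum_{i\neq j}v_i\xi_i\Bigr|\Bigr\}.
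\end{align*}
The $D_j$ partition the probability space up to a null set.
Changing the sign of $\xi_j$ preserves the law of $\xi$, the event $E_j$ and the a.s.\ nonzero number $\xi\cdot v^{(j)}$.
On $E_j$ it changes the sign of $\xi\cdot v$.
Hence
\begin{equation}\label{eq:half}
\pr(\xi^\perp\text{ crosses }C)\geq\frac12\sum_{j\in N}\pr(E_j).
\end{equation}

Condition on $\xi_j$ and on $D_j$.
The other entries of $\xi$ remain independent, and each is a Cauchy variable or a Cauchy variable conditioned on a symmetric interval.
Each is therefore symmetric unimodal and more peaked than a standard Cauchy variable.
Let $Z$ be a standard Cauchy variable independent of $\xi$.
By Proposition \ref{prop:peaked}, applied to the terms with $v_i\neq0$, the conditional law of $\sum_{i\neq j}v_i\xi_i$ is more peaked than that of $(2-\abs{v_j})Z$, and hence than that of $2Z$.
With $M=\max_{j\in N}\abs{v_j\xi_j}$ we obtain
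\begin{equation}\label{eq:max}
\sum_{j\in N}\pr(E_j)\geq\pr\bigl(M>2\abs{Z}\bigr).
\end{equation}

For $y\geq0$ we have $\arctan y\geq y/(1+2y/\pi)$.
Indeed, the difference of the two sides vanishes at $0$ and at $\infty$, and its derivative is first positive and then negative.
Thus, for $x>0$,
\[
\pr(M\leq x)=\prod_{j\in N}\Bigl(1-\frac2\pi\arctan\frac{\abs{v_j}}{x}\Bigr)
\leq\prod_{j\in N}\Bigl(1+\frac{2\abs{v_j}}{\pi x}\Bigr)^{-1}
\leq\Bigl(1+\frac{2}{\pi x}\Bigr)^{-1}.
\]
So $\pr(M>x)\geq1/(1+\pi x/2)$, and
\[
\pr\bigl(M>2\abs{Z}\bigr)\geq\frac2\pi\int_0^\infty\frac{\ud z}{(1+z^2)(1+\pi z)}=\frac{1+2\ln\pi}{1+\pi^2}\approx0.3026 .
\]
Combine this with \eqref{eq:half} and \eqref{eq:max}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Assume that $\mathcal B$ is nonempty and that $\mathcal A$ has no common point, and take $F$ from Proposition \ref{prop:separation}.
By Lemma \ref{lem:convex}, the expected number of members of $\mathcal B$ on which $x\mapsto\xi\cdot F(x)$ takes both signs exceeds $\abs{\mathcal B}/7$.
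\end{proof}

Finally, we show that the constant in Theorem \ref{thm:paths} is optimal, and that the constant in Theorem \ref{thm:convex} cannot be raised above $1/3$.

\begin{theorem}\label{thm:sharp}
For every $\varepsilon>0$ there are a dimension $d$ and $d+1$ closed halfspaces in $\RR^d$ with no common point such that the following holds.
For all large $m$ there are $m$ segments, each meeting all the halfspaces, such that no hyperplane crosses more than $(1/3+\varepsilon)m$ of them.
\end{theorem}
\begin{proof}
We construct a random segment that every hyperplane crosses with probability at most about $1/3$, and then we sample it.
Fix a large integer $q$ and let $r=q4^q$.
We work in the affine space $V=\{x\in\RR^r:\sum_jx_j=-1\}$, of dimension $d=r-1$.
The $r$ halfspaces $\{x\in V:x_j\geq0\}$ have no common point.

\paragraph{The random segment.}
Let $\delta_0=1$ and $\delta_i=\delta_{i-1}/(12q2^i)$ for $1\leq i\leq q$.
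Let $J_1,J_2,\dotsc$ be i.i.d.\ uniform in $\{1,\dotsc,r\}$.
Independently choose a level $i$ uniformly in $\{1,\dotsc,q\}$, and write $\ell=2^i$ and $\delta=\delta_i$.
Let $W,W',W''$ be further independent uniform points of the simplex of probability vectors in $\RR^\ell$.
With $e_1,\dotsc,e_r$ the standard basis, set
\[
\mu=\sum_{s=1}^\ell W_se_{J_s},\qquad
\nu=\sum_{s=1}^\ell W'_se_{J_{\ell+s}},\qquad
\nu'=\sum_{s=1}^\ell W''_se_{J_{2\ell+s}}.
\]
The segment has endpoints $(\mu-(1+\delta)\nu)/\delta$ and $(\mu-(1+\delta)\nu')/\delta$, which lie in $V$.
If $\nu$ and $\nu'$ have disjoint supports, then each coordinate is nonnegative at one of the endpoints, so the segment meets all the halfspaces.
The supports are disjoint with probability at least $1-4^q/r=1-1/q$.

\paragraph{The crossing probability.}
Every hyperplane of $V$ has the form $\{x\in V:a\cdot x=0\}$.
Fix $a$, fix the level $i$ for now, and let $S=a\cdot\mu$, $T=a\cdot\nu$ and $T'=a\cdot\nu'$.
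The segment is crossed on the event
\[
\mathcal C_i=\bigl\{(S-(1+\delta)T)(S-(1+\delta)T')<0\bigr\}.
\]
On $\mathcal C_i$ we have $(S-T)(S-T')<0$, or $\abs{S-T}\leq\delta\abs{T}$, or $\abs{S-T'}\leq\delta\abs{T'}$.
Since $S,T,T'$ are i.i.d., it follows that
\begin{equation}\label{eq:cross}
\pr(\mathcal C_i)\leq\frac13+2\,\pr\bigl(\mathcal C_i\cap\{\abs{S-T}\leq\delta\abs{T}\}\bigr).
\end{equation}

To bound the last term, let
\[
\sigma_n=\min\Bigl\{1,\ \frac{\max_{s\leq n}a_{J_s}-\min_{s\leq n}a_{J_s}}{\max_{s\leq n}\abs{a_{J_s}}}\Bigr\},
\]
with $\sigma_n=0$ if the denominator vanishes.
If both signs occur among $a_{J_1},\dotsc,a_{J_n}$, then $\sigma_n=1$.
Otherwise, unless they all vanish, $\sigma_n$ is one minus the ratio of their least and greatest absolute values.
Hence $\sigma_n$ is nondecreasing in $n$.

First, $\mathcal C_i$ implies $\sigma_{3\ell}\geq\delta/2$.
Indeed, if $\sigma_{3\ell}<\delta/2$, then either the first $3\ell$ values all vanish, or they all lie in $(1-\delta/2,1]$ after multiplying $a$ by a nonzero scalar.
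In the second case $(1+\delta)T$ and $(1+\delta)T'$ both exceed $1\geq S$.
In neither case is the segment crossed.

Second, let $\eta=\delta_{i-1}/2$ and condition on a sequence $(J_s)$ with $\sigma_{2\ell}\geq\eta$.
We claim that $\abs{S-T}\leq\delta\abs{T}$ has conditional probability at most $1/q$.
Scale $a$ so that $\max_{s\leq2\ell}\abs{a_{J_s}}=1$, which gives $\abs{T}\leq1$.
Suppose that the $\ell$ values averaged in $S$ have range less than $\eta/3$, and likewise for $T$.
Then $\abs{S-T}>\eta/3\geq\delta$, and the probability is zero.
Otherwise one of the conditionally independent variables $S,T$ has density at most $3\ell/\eta$.
Here we use that a linear function with range of length $D$ on a $p$-dimensional convex body has density at most $p/D$ under the uniform measure, as one sees from the two cones spanned by a section and the extreme points of the function.
The probability is then at most $6\ell\delta/\eta=1/q$.

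Together with \eqref{eq:cross}, these two facts give
\[
\pr(\mathcal C_i)\leq\frac13+\frac2q+2\,\pr(G_i),\qquad
G_i=\bigl\{\sigma_{2\cdot2^i}<\delta_{i-1}/2,\ \sigma_{3\cdot2^i}\geq\delta_i/2\bigr\}.
\]
The events $G_1,\dotsc,G_q$ are disjoint: if $G_i$ holds and $i'>i$, then
\[
\sigma_{2\cdot2^{i'}}\geq\sigma_{3\cdot2^i}\geq\delta_i/2\geq\delta_{i'-1}/2 .
\]
Averaging over the level, every hyperplane crosses the random segment with probability at most $1/3+4/q$.

\paragraph{Sampling.}
Condition on $\nu$ and $\nu'$ having disjoint supports.
The crossing probability becomes at most $(1/3+4/q)/(1-1/q)$, which is below $1/3+\varepsilon/2$ for large $q$.
Take $m$ independent segments from this conditional law.
The sets $\{(x,x'):(a\cdot x)(a\cdot x')<0\}$, for $a\in\RR^r$, are Boolean combinations of four halfspaces and so form a class of finite VC-dimension.
By the Vapnik--Chervonenkis theorem \cite{VC}, the empirical frequencies of these sets converge in probability to their probabilities, uniformly in $a$.
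Hence, for large $m$, some sample has the required property.
\end{proof}

\end{document}
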